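# $B_{(s)}\to K^*\ell^+\ell^-$ decays at large recoil and CKM matrix elements without nonlocal hadronic input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinations of $|V_{td}/V_{ts}|$ and of the Wolfenstein parameters from $B\to\pi(K)\ell^+\ell^-$ depend linearly on the errors of calculated nonlocal hadronic amplitudes. We show that this is unavoidable for the observables now in use, and that the vector-meson modes remove it. From their angular coefficients we construct lower and upper bounds on $|V_{tb}V_{tq}^*|$, $q=d,s$. The bounds hold for arbitrary complex nonlocal amplitudes, for any bin width, and after $CP$ averaging with any amount of direct $CP$ violation. A calculation of the nonlocal effects serves only to choose weight functions. Its error enters quadratically and is limited by the measured gap between the bounds. We also obtain in closed form the smallest interval implied by the nine binned angular moments. With $|V_{ub}|$ and $\lambda$ as input, the method determines $A$, $\bar\rho$ and $|\bar\eta|$ using local form factors only.

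## 1 Introduction

Semileptonic flavour-changing neutral current (FCNC) decays of $B$ mesons give access to $V_{td}$ and $V_{ts}$ independently of $B$–$\bar B$ mixing. Their amplitudes contain two kinds of hadronic input. The local form factors are calculable in lattice QCD or from light-cone sum rules. The nonlocal matrix elements, in which a hadronic weak transition emits a virtual photon, are much harder to control.

Khodjamirian and Rusov [1] proposed to extract $A$, $\rho$ and $\eta$ from the $B\to K\ell^+\ell^-$ and $B\to\pi\ell^+\ell^-$ widths and the direct $CP$-asymmetry of the pion mode. They calculated the nonlocal amplitudes with the methods of [2]. Following their proposal, and using their nonlocal input, LHCb recently obtained $|V_{td}/V_{ts}|=0.241^{+0.030}_{-0.027}$ [3]. Since [1], weak annihilation has been computed at next-to-leading order [4], a dispersive bound has been derived for the charm loop [5], and parametrizations of the nonlocal amplitudes have been fitted to data [6]. The size of these amplitudes nevertheless remains disputed [7].

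Our goal is a determination that stays valid whatever their size and shape. We start from the familiar fact that a photon does not couple to the axial lepton current. Das and Sinha [8] used this structure to solve for $C_{10}$ in terms of $B\to K^*\ell^+\ell^-$ observables and form factors, assuming real amplitudes. Mandal, Sinha and Das [9] extended the resulting relations among observables to complex amplitudes. The Gram-matrix structure of the angular coefficients is known from [10], and geometric bounds on them were derived in [11].

The relations of [8, 9] are nonlinear. They hold at a single $q^2$ and were derived neglecting $CP$ violation. They are not preserved by averaging over a bin, or over $B$ and $\bar B$ decays with different amplitudes, as in $b\to d$ transitions. We obtain two results which do survive such averaging:

- a pair of variational bounds, linear in the data, Eqs. (2.9)–(2.11);
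- a necessary and sufficient condition for a value of $|V_{tb}V_{tq}^*|$ to be compatible with the binned moments, Eq. (2.16).

In Sect. 2 we examine the pseudoscalar modes, derive the bounds for the vector modes and convert them to Wolfenstein parameters. Sect. 3 gives numerical estimates and Sect. 4 discusses the limitations. Appendix A contains the proof of optimality, and Appendix B treats unweighted bins.

## 2 Observables in FCNC $B_{(s)}$ decays and CKM parameters

We work in the Standard Model at lowest order in $\alpha_{\rm em}$. We write $\lambda_p^{(q)}=V_{pb}V_{pq}^*$ and $\lambda_u^{(q)}/\lambda_t^{(q)}=\kappa e^{i\xi}$. The quantity to be determined is
$$X=X_q\equiv|\lambda_t^{(q)}|^2 .$$

For a pseudoscalar meson $P$ and massless leptons, the amplitude of [1] gives
$$
\frac{d\Gamma(\bar B\to P\ell^+\ell^-)}{dq^2}=\frac{G_F^2\alpha_{\rm em}^2}{192\pi^5}\,p_P^3\,(C_{10}f^+_{BP})^2\,K,\qquad K=X(1+|z|^2),
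\tag{2.1}
$$
where $p_P$ is the meson momentum. The conjugate mode has $\bar K=X(1+|\bar z|^2)$, and
$$
z,\ \bar z=\frac{1}{C_{10}}\Big(c_{BP}+\kappa e^{\pm i\xi}\,\frac{d_{BP}}{f^+_{BP}}\Big).
\tag{2.2}
$$
Here $c_{BP}$ is the sum of the $C_9$ and $C_7$ terms and the nonlocal term $16\pi^2{\cal H}^{(c)}/f^+_{BP}$, while $d_{BP}=16\pi^2({\cal H}^{(c)}-{\cal H}^{(u)})$.

For $\eta\neq0$ the map $({\cal H}^{(c)},{\cal H}^{(u)})\mapsto(z,\bar z)$ is invertible, since $z-\bar z\propto \sin\xi\,d_{BP}$. Hence any CKM parameters with $\eta\ne0$ and $0<X\le\min(K,\bar K)$ at all $q^2$ reproduce both spectra for some nonlocal amplitudes. Without a calculation of these amplitudes, widths and direct asymmetries yield only an upper bound on $X$.

The error of such a calculation cannot be cancelled at first order either. For $z,\bar z\neq0$, the rates $K$ and $\bar K$ can be varied independently at fixed $X$. A function of them that is stationary under these variations has zero gradient, so it is also insensitive to $X$.

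One way out is to observe the interference of two amplitudes whose axial parts are related. In $B_s\to K_S\ell^+\ell^-$, mixing superposes the (vector, axial) amplitudes $\sqrt X e^{i\phi}(z,1)$ and $\sqrt Xe^{-i\phi}(\bar z,1)$. Here $\phi=\beta+\beta_s$, and the $CP$ parity of the final state is factored out. Since $\Delta\Gamma_s\ne0$, the time dependence measures $K$, $\bar K$ and the complex quantity $K_{\rm mix}=Xe^{2i\phi}(1+z\bar z^*)$. (See [12] for the formalism in $B_d$ decays and for a related use of interference in $K\to\mu^+\mu^-$.) For $z\ne\bar z$,
$$
X=\frac{K\bar K-|K_{\rm mix}|^2}{K+\bar K-2\,{\rm Re}(e^{-2i\phi}K_{\rm mix})},
\tag{2.3}
$$
because the numerator equals $X^2|z-\bar z|^2$ and the denominator $X|z-\bar z|^2$. This constraint on the CKM parameters is free of nonlocal input. However, with the results of [1] for the bin $[1,6]$ GeV$^2$, the denominator is only 4% of $K+\bar K$, which makes it impractical.

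In the vector modes $\bar B\to\bar K^*\ell^+\ell^-$ ($q=s$) and $\bar B_s\to K^{*0}\ell^+\ell^-$ ($q=d$), the interfering amplitudes are those of different polarizations. At large recoil the photon pole makes their vector parts very different, and no mixing is needed. We assume a narrow $K^*$ with the $S$-wave separated. After removing the phase of $\lambda_t^{(q)}$, the transversity amplitudes have the general form [9]
$$
{\cal A}_j^{L,R}=\sqrt X\,a_j\,(z_j\mp1),\qquad j=0,\parallel,\perp .
\tag{2.4}
$$
The real functions $a_j$ contain only the standard vector and axial form factors:
$$
a_\perp=N\frac{2\sqrt2\,m_Bp_{K^*}V}{m_B+m_{K^*}},\qquad
a_\parallel=-N\sqrt2\,(m_B+m_{K^*})A_1,\qquad
a_0=-N\frac{8m_Bm_{K^*}A_{12}}{\sqrt{q^2}},
\tag{2.5}
$$
with $N^2=G_F^2\alpha_{\rm em}^2C_{10}^2\,q^2\beta_\ell\,p_{K^*}/(3\cdot2^9\pi^5m_B^2)$ and $\beta_\ell^2=1-4m_\ell^2/q^2$.

The complex functions $z_j(q^2)$ collect $C_9$, $C_7$, the tensor form factors and all nonlocal effects. We leave them arbitrary. With the usual choice of angles, the conjugate mode has the same $a_j$ and independent functions $\bar z_j$.

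Let $[jk]_\pm={\cal A}_j^L{\cal A}_k^{L*}\pm{\cal A}_j^R{\cal A}_k^{R*}$. The angular coefficients that we need are [10]
$$
\begin{gathered}
J_{2c}=-\beta_\ell^2[00]_+,\qquad 2J_{2s}-J_3=\beta_\ell^2[\parallel\parallel]_+,\qquad 2J_{2s}+J_3=\beta_\ell^2[\perp\perp]_+,\\
J_4=\tfrac{\beta_\ell^2}{\sqrt2}{\rm Re}[0\!\parallel]_+,\qquad J_5=\sqrt2\beta_\ell\,{\rm Re}[0\!\perp]_-,\qquad J_{6s}=2\beta_\ell\,{\rm Re}[\parallel\perp]_-,\\
J_7=\sqrt2\beta_\ell\,{\rm Im}[0\!\parallel]_-,\qquad J_8=\tfrac{\beta_\ell^2}{\sqrt2}{\rm Im}[0\!\perp]_+,\qquad J_9=-\beta_\ell^2\,{\rm Im}[\parallel\perp]_+ .
\end{gathered}
$$
Eq. (2.4) gives $[jk]_+=2Xa_ja_k(1+z_jz_k^*)$ and $[jk]_-=-2Xa_ja_k(z_j+z_k^*)$. Dividing out the form factors, we obtain, for any lepton mass,
$$
\begin{aligned}
K_0&\equiv\frac{-J_{2c}}{2\beta_\ell^2a_0^2}=X(1+|z_0|^2), &
K_{\parallel,\perp}&\equiv\frac{2J_{2s}\mp J_3}{2\beta_\ell^2a_{\parallel,\perp}^2}=X(1+|z_{\parallel,\perp}|^2),\\
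K_4&\equiv\frac{J_4}{\sqrt2\beta_\ell^2a_0a_\parallel}=X(1+{\rm Re}\,z_0z_\parallel^*), &
K_5&\equiv\frac{-J_5}{2\sqrt2\beta_\ell a_0a_\perp}=X\,{\rm Re}(z_0+z_\perp),\\
K_6&\equiv\frac{-J_{6s}}{4\beta_\ell a_\parallel a_\perp}=X\,{\rm Re}(z_\parallel+z_\perp), &
K_7&\equiv\frac{J_7}{2\sqrt2\beta_\ell a_0a_\parallel}=X\,{\rm Im}(z_\parallel-z_0),\\
K_8&\equiv\frac{J_8}{\sqrt2\beta_\ell^2a_0a_\perp}=X\,{\rm Im}\,z_0z_\perp^*, &
K_9&\equiv\frac{-J_9}{2\beta_\ell^2a_\parallel a_\perp}=X\,{\rm Im}\,z_\parallel z_\perp^* .
\end{aligned}
\tag{2.6}
$$

We identify complex numbers with real two-component columns where convenient, and define
$$
y=z_\parallel-z_0,\qquad
Z=\begin{pmatrix}{\rm Re}\,z_0&{\rm Im}\,z_0\\-{\rm Im}\,z_\perp&{\rm Re}\,z_\perp\end{pmatrix}.
\tag{2.7}
$$
The rows of $Z$ represent $z_0$ and $iz_\perp$. The nine relations (2.6) are then equivalent to
$$
\begin{gathered}
n\equiv K_0+K_\parallel-2K_4=X|y|^2,\qquad m\equiv K_6-K_5+iK_7=Xy,\qquad K_5=X\,{\rm tr}Z,\\
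r\equiv\begin{pmatrix}K_4-K_0\\K_9-K_8\end{pmatrix}=XZy,\qquad
G\equiv\begin{pmatrix}K_0&K_8\\K_8&K_\perp\end{pmatrix}=X(1+ZZ^T).
\end{gathered}
\tag{2.8}
$$

Let $\langle\dots\rangle$ denote an average over a $q^2$ bin with any non-negative weight function, normalized to $\langle1\rangle=1$. It may include the average over $B$ and $\bar B$. Choose a complex function $g\neq0$, a real function $s$ and a real unit vector $e=(e_1,e_2)^T$. All three may depend on $q^2$ and on the flavour. Completing the squares with the help of (2.8), we find the identities
$$
X_-\equiv\Big\langle2\,{\rm Re}\frac mg-\frac n{|g|^2}\Big\rangle=X\Big(1-\Big\langle\Big|\frac yg-1\Big|^2\Big\rangle\Big),
\tag{2.9}
$$
$$
X_+\equiv\big\langle e^TGe-2s\,e^Tr+s^2n\big\rangle=X\Big(1+\big\langle|e_1z_0+ie_2z_\perp-sy|^2\big\rangle\Big).
\tag{2.10}
$$
This is our first result: *for arbitrary nonlocal amplitudes,*
$$
X_-\le|V_{tb}V_{tq}^*|^2\le X_+ .
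\tag{2.11}
$$
Both $X_\pm$ are linear in the angular coefficients. They can therefore be measured as weighted sums over events by the method of moments [11, 13], without resolving the $q^2$ dependence.

To make the bounds tight, take any estimate $\hat z_j$ of the amplitudes with $\hat y\ne0$, and choose
$$
g=\hat y,\qquad e_1\hat z_0+ie_2\hat z_\perp=s\hat y .
\tag{2.12}
$$
The second equation always has a solution. Three complex numbers are linearly dependent over the reals, and $\hat y\ne0$ excludes $e=0$. With $\delta z_j=z_j-\hat z_j$ and $\delta y=y-\hat y$, we get exactly
$$
\frac{X_-}{X}=1-\Big\langle\frac{|\delta y|^2}{|\hat y|^2}\Big\rangle,\qquad
\frac{X_+}{X}=1+\big\langle|e_1\delta z_0+ie_2\delta z_\perp-s\,\delta y|^2\big\rangle .
\tag{2.13}
$$
There are no terms linear in $\delta z_j$. A wrong estimate widens the measured interval (2.11) but cannot move $X$ outside it.

A simpler bound involves only the transverse amplitudes. For a real function $k(q^2)$,
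$$
X_T\equiv\Big\langle\frac{K_\parallel+K_\perp-2kK_6}{2(1-k^2)}\Big\rangle
=X\Big(1+\Big\langle\frac{|z_\parallel-k|^2+|z_\perp-k|^2}{2(1-k^2)}\Big\rangle\Big).
\tag{2.14}
$$
This is an upper bound if $|k|<1$ throughout the bin, and a lower bound if $|k|>1$.

We now ask what follows from the nine averages $\langle K_i\rangle$ alone, with no estimate $\hat z_j$. Assume $\langle n\rangle>0$ and define
$$
\begin{gathered}
L=\frac{|\langle m\rangle|^2}{\langle n\rangle},\qquad
\Pi=\langle G\rangle-\frac{\langle r\rangle\langle r\rangle^T}{\langle n\rangle},\qquad
\tau=\langle K_5\rangle-\frac{\langle r\rangle^T\langle m\rangle}{\langle n\rangle},\\
h=\Big[\tau^2+\frac{\langle m\rangle^T(\Pi-U)\langle m\rangle}{\langle n\rangle}\Big]^{1/2},
\end{gathered}
\tag{2.15}
$$
where $U\le U'$ are the eigenvalues of $\Pi$. Our second result, proved in Appendix A, is the following. *For a given $X>0$, square-integrable amplitudes $z_j$ reproducing all nine averages exist if and only if*
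$$
L\le X\le U\qquad\text{and}\qquad \sqrt{X(U'-X)}+\sqrt{(X-L)(U-X)}\ \ge\ h .
\tag{2.16}
$$
The left side of the last inequality is concave in $X$, so the allowed values form an interval. No narrower interval can be deduced from these averages without further information on the $z_j$.

The numbers $L$ and $U$ are the best values of $X_-$ and $X_+$ attainable with constant $g$, $s$ and $e$. At a single $q^2$ and for a single flavour, (2.13) gives $L=U=X$, which is the situation considered in [8, 9]. For a single flavour and Lipschitz-continuous amplitudes with $y\neq0$, it also shows that $U-L$ vanishes at least quadratically with the bin width.

The last condition in (2.16) is not redundant. Take constant amplitudes $z_{\parallel,\perp}=\bar z_{\parallel,\perp}=1$ and $z_0,\bar z_0=-1\pm i\theta$, in units where the true $X$ is 1. With $t=\theta^2/(4+\theta^2)$, the $CP$ averages give $L=1-t$, $U=h=1+t$ and $U'=2$. The condition becomes
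$$\sqrt{1-(X-1)^2}+\sqrt{t^2-(X-1)^2}\ge1+t ,$$
and leaves only $X=1$, however large the $CP$-odd amplitude $\theta$ is.

Applying (2.11) to both FCNC modes, with positive lower bounds, yields
$$
\frac{X_{d,-}}{X_{s,+}}\le\Big|\frac{V_{td}}{V_{ts}}\Big|^2\le\frac{X_{d,+}}{X_{s,-}} .
\tag{2.17}
$$
The endpoints of (2.16) can be used in the same way.

To obtain the Wolfenstein parameters we add $X_u=|V_{ub}|^2$ and, as in [1], take $\lambda$ as known. Unitarity of the third row and column gives $|V_{cb}|^2=|V_{ts}|^2+|V_{td}|^2-|V_{ub}|^2$. Up to relative corrections of $O(\lambda^4)$,
$$
\begin{gathered}
A^2\lambda^4=X_s+X_d-X_u,\qquad R_t^2=\frac{X_d}{A^2\lambda^6},\qquad R_b^2=\frac{(1-\lambda^2)X_u}{A^2\lambda^6},\\
\bar\rho=\tfrac12(1+R_b^2-R_t^2),\qquad \bar\eta^2=R_b^2-\bar\rho^2 .
\end{gathered}
\tag{2.18}
$$
The sign of $\bar\eta$ is not determined.

A natural source of $X_u$ is $\bar B_s\to K^{*+}\ell\bar\nu_\ell$ [14]. By isospin it has the same form factors as $\bar B_s\to K^{*0}\ell^+\ell^-$. Comparing the two effective Hamiltonians, its polarized widths at $m_\ell=0$ are
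$$
\frac{d\Gamma_j}{dq^2}=\Big(\frac{4\pi}{\alpha_{\rm em}C_{10}}\Big)^2X_u\,a_j^2 .
\tag{2.19}
$$
One can use the measured $\sqrt{X_u}\,a_j$, with the signs of (2.5), in place of $a_j$ in (2.6). All the bounds then apply to $X_d/X_u$ and require no calculated magnitude of any hadronic matrix element. The analogous cancellation is known for the neutrino modes [15], where photon exchange is absent.

## 3 Numerical Results

The bounds are valid for any $\hat z_j$, but their width depends on $\delta z_j$. To estimate it we use the leading large-recoil amplitudes (see, e.g., [10]) with the input of [1]: $C_7^{\rm eff}=-0.321$, $C_9=4.076$, $C_{10}=-4.122$ and $m_b=4.18$ GeV. For $m_B=5.28$ GeV,
$$
\begin{aligned}
\hat z_\parallel=\hat z_\perp&=\frac{C_9+2m_bm_BC_7^{\rm eff}/q^2}{C_{10}}=-0.989+\frac{3.44\ {\rm GeV}^2}{q^2},\\
\hat z_0&=\frac{C_9+2m_bC_7^{\rm eff}/m_B}{C_{10}}=-0.866 .
\end{aligned}
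\tag{3.1}
$$
In the same approximation the pseudoscalar modes have $\hat z=\hat z_0$.

Suppose the true amplitudes differ from these by an effective shift of $C_9$ of modulus at most $\Delta$, so that $|\delta z_j|\le\epsilon=\Delta/|C_{10}|$. The phase of the shift and its dependence on $q^2$, polarization and flavour are arbitrary.

For $X_\pm$ we take the bin $[1.1,2.5]$ GeV$^2$ with weight proportional to $\hat y^2$. Eq. (2.12) is solved by $e=(1,0)^T$ and $s=-w$, where $w=-\hat z_0/\hat y$ lies between 0.28 and 0.70. The combination entering $X_+$ is $(1-w)\delta z_0+w\,\delta z_\parallel$, whose modulus is at most $\epsilon$. For $X_-$ we use $|\delta y|\le2\epsilon$ and $\langle\hat y^{-2}\rangle=1.4\ {\rm GeV}^2/\!\int\hat y^2dq^2=0.262$.

For $X_T$ we take the bin $[2.5,6]$ GeV$^2$ and $k=\hat z_\perp$, so that $|k|\le0.416$. Altogether,
$$
1-1.05\,\epsilon^2\le\frac{X_-}X\le1\le\frac{X_+}X\le1+\epsilon^2,\qquad 1\le\frac{X_T}X\le1+1.21\,\epsilon^2 .
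\tag{3.2}
$$

For comparison, extracting $X$ from the pseudoscalar width (2.1) returns the true value multiplied by a factor ranging between $[1+(|\hat z|\mp\epsilon)^2]/(1+\hat z^2)$. Table 1 shows the resulting ranges. The largest possible width of the interval (2.11) is smaller than the pseudoscalar range by factors of about 16, 8 and 4 in the three rows.

| $\Delta$ | width of $B\to P\ell^+\ell^-$ | $\sqrt{X_-}$ | $\sqrt{X_+}$ | $\sqrt{X_T}$ |
|---|---|---|---|---|
| 0.25 | $-2.9\%$ to $+3.1\%$ | $-0.19\%$ | $+0.18\%$ | $+0.22\%$ |
| 0.5 | $-5.7\%$ to $+6.2\%$ | $-0.78\%$ | $+0.73\%$ | $+0.89\%$ |
| 1.0 | $-10.9\%$ to $+12.9\%$ | $-3.1\%$ | $+2.9\%$ | $+3.5\%$ |

*Table 1. Limits on the relative shift of the extracted $|V_{tb}V_{tq}^*|$ caused by an unaccounted contribution to $C_9$ of modulus at most $\Delta$.*

The photon pole does not amplify the error. A 5% error in the pole term of (3.1) alone gives $|\delta y/\hat y|<0.06$ and $|w\,\delta z_\parallel|<0.05$. It therefore moves $\sqrt{X_\pm}$ by less than 0.2%.

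The gain is largest for $\eta$. In [1] this parameter is inversely proportional to the calculated interference term ${\cal S}_{B\pi}=-9.8^{+7.1}_{-7.2}$ GeV$^3$. Even with perfect data, that range rescales $\eta$ by a factor between 0.6 and 3.6. Linearizing (2.18) at $\lambda=0.225$, $\bar\rho=0.124$ and $\bar\eta=0.356$, with $X_u$ fixed, we find instead
$$
\frac{\delta\bar\eta}{\bar\eta}=0.98\,\frac{\delta R_b}{R_b}+0.87\,\frac{\delta R_t}{R_t}
=0.79\,\frac{\delta\sqrt{X_d}}{\sqrt{X_d}}-1.79\,\frac{\delta\sqrt{X_s}}{\sqrt{X_s}} .
\tag{3.3}
$$
If $X_+$ is used in both modes and $\Delta=0.5$, the nonlocal shift of $\bar\eta$ lies between $-1.3\%$ and $+0.6\%$.

Part of this gain comes from using $|V_{ub}|$ in place of the $CP$-asymmetry. With the same replacement, the pseudoscalar widths would allow a shift of about 6% if the error is common to both modes, and about 15% otherwise. A common error cancels in $|V_{td}/V_{ts}|$ in either method, but the $u$-quark contribution is not common to the two modes.

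Form factor errors still enter linearly. Let the true $a_j$ be $1+\sigma_j$ times the values used in (2.6). To first order, at $z_j=\hat z_j$,
$$
\frac{\delta\sqrt{X_+}}{\sqrt X}=(1-w)\sigma_0+w\sigma_\parallel,\qquad
\frac{\delta\sqrt{X_-}}{\sqrt X}=\sigma_\perp+(1-w)(\sigma_\parallel-\sigma_0).
\tag{3.4}
$$
No coefficient exceeds unity.

A rough indication of the statistical cost follows from the LHCb analysis [16] of about 4600 $B^0\to K^{*0}\mu^+\mu^-$ decays. For $a_\parallel\simeq-a_\perp$, the moment $X_T$ is proportional to the width times $1-F_L+\frac43kA_{FB}$. In the bin $[4,6]$ GeV$^2$ one has $k\simeq-0.3$, $F_L=0.684\pm0.035$ and $A_{FB}=0.050\pm0.033$, with statistical errors only. Ignoring correlations, the combination is $0.296\pm0.037$. This corresponds to 6% in $\sqrt{X_T}$ from the angular information in this one bin. We expect the moments $X_\pm$, which need the full angular distribution, to be less precise.

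## 4 Discussion

We have shown that $|V_{ts}|$, $|V_{td}|$ and their ratio can be bounded from both sides using binned, $CP$-averaged semileptonic data. Unlike the method of [1, 3] or the amplitude fits [6], the bounds do not rely on a calculation or parametrization of the nonlocal amplitudes. Unlike the relations of [8, 9], they remain exact after averaging. Calculations such as [2, 4] remain useful, since better $\hat z_j$ narrow the interval quadratically.

The values of $C_7$ and $C_9$ are not needed either. The bounds thus hold whether the tensions in $b\to s\ell^+\ell^-$ data come from charm loops or from a new contribution to $C_9$. Conversely, if $X$ is taken from elsewhere, a violation of (2.11) or (2.16) cannot be explained by one-photon nonlocal effects.

The improvement concerns the theoretical uncertainty. We have not recalculated form factors or fitted data, and we quote no new value of a CKM element. The $B_s\to K^*\ell^+\ell^-$ sample at a hadron collider is roughly a hundred times smaller than the $B^0\to K^*\ell^+\ell^-$ one. Hence (2.17) will be statistically limited for a long time, and we do not claim a smaller total error than [3] with existing data. Meson mixing gives more precise values, and $B_{d,s}\to\mu^+\mu^-$ offers an independent route to the same moduli.

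In an application, the inequalities must be imposed on a confidence region for the moments and form factors. QED corrections and finite-width effects lie outside (2.4) and would have to be included at the percent level. Finally, the optimality of (2.16) refers to unrestricted $z_j$. Dispersive constraints of the type [5] could narrow the interval further.

## A Derivation of the optimal interval

In this appendix $n,m,r,G,K_5$ denote the averaged quantities, while $y$ and $Z$ remain functions of $q^2$ and flavour. Multiples of the unit matrix are written as numbers.

We first show that $X>0$ is allowed if and only if there is a real $2\times2$ matrix $T$ such that
$$
{\rm tr}\,T=\tau,\qquad
{\cal M}=\begin{pmatrix}\Pi-X&0&T\\0&n&m^T\\T^T&m&X\end{pmatrix}\ge0 ,
\tag{A.1}
$$
where the diagonal blocks have sizes 2, 1 and 2.

Suppose amplitudes reproducing the averages exist. Put $Z'=Z-ry^T/n$ and $T=X\langle Z'\rangle$. From (2.8),
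$$
X\langle Z'y\rangle=0,\qquad X\langle Z'Z'^T\rangle=\Pi-X,\qquad {\rm tr}\,T=\tau .
\tag{A.2}
$$
Let $W$ be the $5\times2$ matrix obtained by stacking $Z'$, $y^T$ and the unit matrix. Then ${\cal M}=X\langle WW^T\rangle\ge0$.

Conversely, suppose (A.1) holds, and define
$$
Y_0=\frac1X\begin{pmatrix}T\\m^T\end{pmatrix},\qquad
\Sigma=\frac1X\begin{pmatrix}\Pi-X&0\\0&n\end{pmatrix}-Y_0Y_0^T .
$$
The matrix $X\Sigma$ is the Schur complement of the last block of ${\cal M}$, so $\Sigma\ge0$. Let $\varphi(q^2)$ be the column of orthonormal polynomials of degrees 1, 2 and 3 for the weight of the bin. Then $\langle\varphi\rangle=0$ and $\langle\varphi\varphi^T\rangle=1$. For both flavours, set
$$
\begin{pmatrix}Z'\\y^T\end{pmatrix}=Y_0+\Sigma^{1/2}\varphi\,(1,0),\qquad Z=Z'+\frac{ry^T}n .
\tag{A.3}
$$
The first matrix has mean $Y_0$ and second moment $Y_0Y_0^T+\Sigma$. Hence $X\langle y\rangle=m$, $X\langle|y|^2\rangle=n$, and (A.2) holds. It follows that
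$$
X\langle Zy\rangle=r,\qquad X\langle1+ZZ^T\rangle=\Pi+\frac{rr^T}n=G,\qquad X\langle{\rm tr}Z\rangle=\tau+\frac{r^Tm}n=K_5 .
$$
The amplitudes $z_j$ defined through (2.7) therefore reproduce all nine averages. They are polynomials in $q^2$ of degree at most three.

It remains to eliminate $T$. Taking the Schur complement of $n>0$, the condition ${\cal M}\ge0$ is equivalent to
$$
\begin{pmatrix}M_1&T\\T^T&M_2\end{pmatrix}\ge0,\qquad M_1=\Pi-X,\quad M_2=X-\frac{mm^T}n .
\tag{A.4}
$$
The eigenvalues of $M_1$ are $U-X$ and $U'-X$. Those of $M_2$ are $X-L$ and $X$. So $M_{1,2}\ge0$ is equivalent to $L\le X\le U$.

For $M_{1,2}\ge0$, Eq. (A.4) holds if and only if $T=M_1^{1/2}CM_2^{1/2}$ for some $C$ of operator norm at most one [17]. All other matrices are real, so $C$ may be replaced by its real part. By the singular value decomposition, ${\rm tr}\,T={\rm tr}(CM_2^{1/2}M_1^{1/2})$ then takes exactly the values with $|{\rm tr}\,T|\le\nu_1+\nu_2$. Here $\nu_{1,2}$ are the singular values of $M_2^{1/2}M_1^{1/2}$. They satisfy
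$$
\begin{aligned}
\nu_1^2+\nu_2^2&={\rm tr}(M_1M_2)=X(U'-X)+(X-L)(U-X)-\frac{m^T(\Pi-U)m}n,\\
\nu_1^2\nu_2^2&=\det M_1\det M_2=X(U'-X)\,(X-L)(U-X).
\end{aligned}
$$
Consequently, $\tau^2\le(\nu_1+\nu_2)^2$ is equivalent to
$$
h^2\le\Big[\sqrt{X(U'-X)}+\sqrt{(X-L)(U-X)}\Big]^2 ,
$$
which completes the proof of (2.16).

## B Bounds from unweighted bins

The averages in Sect. 2 require event weights containing the form factors. Published analyses usually provide $\int J_i\,dq^2$ with the lepton mass neglected. Two-sided bounds also exist for these quantities, although we do not claim that they are optimal.

Let $\int$ denote the integral over the bin, averaged over the two flavours. For real constants $u_0,u_\parallel$, put $a_u=u_0a_0+u_\parallel a_\parallel$, $v_u=u_0a_0z_0+u_\parallel a_\parallel z_\parallel$ and $v_\perp=a_\perp z_\perp$. Eq. (2.6) with $\beta_\ell=1$ gives
$$
\begin{aligned}
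I_u&\equiv\int\big[-u_0^2J_{2c}+u_\parallel^2(2J_{2s}-J_3)+2\sqrt2\,u_0u_\parallel J_4\big]=2X\!\int(a_u^2+|v_u|^2),\\
I_\perp&\equiv\int(2J_{2s}+J_3)=2X\!\int(a_\perp^2+|v_\perp|^2),\\
H_u&\equiv\int\Big(\frac{u_0J_5}{\sqrt2}+\frac{u_\parallel J_{6s}}2\Big)=-2X\!\int{\rm Re}(a_\perp v_u+a_uv_\perp).
\end{aligned}
$$
Define the form factor integrals $\Phi_{u,\perp}=2\int a_{u,\perp}^2$. Applying the Cauchy–Schwarz inequality to each term of $H_u$, we obtain
$$
|H_u|\le\sqrt{X\Phi_\perp(I_u-X\Phi_u)}+\sqrt{X\Phi_u(I_\perp-X\Phi_\perp)},
\tag{B.1}
$$
with both radicands non-negative. The right side is concave in $X$, so each choice of $u_0,u_\parallel$ confines $X$ to an interval. In particular,
$$
\frac{H_u^2}{\big(\sqrt{\Phi_\perp I_u}+\sqrt{\Phi_uI_\perp}\big)^2}\le X\le\min\Big(\frac{I_u}{\Phi_u},\frac{I_\perp}{\Phi_\perp}\Big).
\tag{B.2}
$$
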